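\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Dynamics of Sleep-Wake Transitions in Networks with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the durations of wake and sleep periods when the variable that
controls sleep is coupled to any number of hidden variables, so that it is no
longer Markovian. We prove that the cumulative distribution of wake durations
is, within constant factors, proportional to
$\sigma(t)e^{-2V(\sigma(t))}/t$. Here $V$ is the potential of the restoring
force and $\sigma(t)$ is the displacement scale of the unforced variable. The
constants do not depend on the size or topology of the network, and the
couplings may be nonlinear and may violate detailed balance. For
$V\simeq b\ln x$ and $\sigma\sim t^H$ the result is a power law with the exact
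exponent $\alpha=1-H+2bH$. The known formula $\alpha=1/2+b$ is the case without
memory. Sleep durations keep an exponential tail in every finite network. It
follows that the bias $b=0.8$ inferred from human data is in general only a
lower bound, and that short sleep periods supply the information needed to
determine it.
\end{abstract}

A clinical record of normal sleep contains many brief awakenings, and their
durations carry information that is lost when they are added up. Lo {\it et
al.}~\cite{Lo02} found that the cumulative distribution of wake durations is a
power law, $P(t)\sim t^{-\alpha}$ with $\alpha=1.3\pm0.1$, whereas sleep
durations have an exponential tail with a time constant $\tau\approx22$ min.
The same contrast was later seen in other mammals~\cite{Lo04}. They explained
both laws by one random walker $x(t)$, which moves freely in a sleep region
$-\Delta\le x\le0$ and feels the potential $b\ln x$ in the wake region $x>0$.
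This gives
\begin{equation}
\alpha=\tfrac12+b\,,\qquad \tau\sim\Delta^2\,.
\label{eq.old}
\end{equation}
However, $x$ stands for the activity of many interacting neuronal populations,
and a variable that is coupled to slower ones has memory. It is therefore
important to ask what becomes of Eq.~(\ref{eq.old}) when the hidden variables
are kept.

Exact results so far include either the force or the memory. For a single
Markov variable, the exponent in Eq.~(\ref{eq.old}) was derived by
Bray~\cite{Bray}, and precise asymptotics are known for general random
walks~\cite{Alexander,DKW}. The neuronal-noise model of arousals~\cite{Dvir}
also rests on one summed variable, while a recent spatially extended
model~\cite{Poltorak} describes single transitions rather than durations.
Without a force, fractional Brownian motion with Hurst exponent $H$ has the
persistence exponent $1-H$~\cite{Krug,Molchan}, even when the boundary moves
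logarithmically~\cite{AB}. With both force and memory, there is an analytical
theory of escape from harmonic wells~\cite{BC}, and there are simulations of
polymers with a logarithmic free energy~\cite{Walter}, but we know of no exact
exponent. Here we derive one. We relax each of the three assumptions of
Ref.~\cite{Lo02}.

{\bf Assumption 1} enlarges the state to a vector $X=(X_0,\dots,X_n)$, with $n$
arbitrary. The subject is awake when $x\equiv X_0$ is positive and asleep when
it is negative. The other coordinates are hidden. There are reflecting walls at
$x=-\Delta$ and $x=L\le\infty$. We write $\hat x$ for the unit vector along
$X_0$.

{\bf Assumption 2} specifies the couplings. They derive from a twice
continuously differentiable energy $U(X)$ with one neutral direction $a$, so
that $U(X+sa)=U(X)$ for all $s$, with $a_0=1$. This direction allows $x$ to
wander. The energy need not be quadratic. We require only that
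\begin{equation}
\kappa^{-1}K\le\nabla^2U(X)\le\kappa K
\label{eq.hess}
\end{equation}
for some $\kappa\ge1$ and some positive semidefinite matrix $K$ whose kernel is
spanned by $a$. Non-reciprocal couplings among the hidden variables enter
through a constant antisymmetric matrix $J$, with $J\hat x=0$ and
$\|J\|\le\kappa$.

{\bf Assumption 3} specifies the restoring force. Its potential $V(x)$ is
continuous and vanishes for $x\le0$. For $x>0$ it has a bounded continuous
derivative with $0\le xV'(x)\le b$. If $L=\infty$, we require $e^{-2V}$ to be
integrable on $x>0$. The potential used in Ref.~\cite{Lo02} is
$V=b\ln(1+x/\lambda)$.

Between the walls the network obeys
\begin{equation}
dX=-(1+J)\nabla U(X)\,dt-V'(x)\,\hat x\,dt+dB\,,
\label{eq.model}
\end{equation}
where $B$ is a standard Brownian motion. For $n=0$ this is the continuous-time
form of the model of Ref.~\cite{Lo02}, to which Eq.~(\ref{eq.old}) refers.

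The memory of the network enters our results through one function,
\begin{equation}
\sigma^2(t)\equiv\hat x\cdot(K+1/t)^{-1}\hat x\,.
\label{eq.sigma}
\end{equation}
For a linear reciprocal network with $\nabla^2U=K$ and no walls or force, the
stationary mean-square displacement of $x$ is
$\hat x\cdot K^{-1}(1-e^{-tK})\hat x$, which lies between $\sigma^2$ and
$2\sigma^2$. Diagonalizing $K$ shows that $\sigma$ increases continuously from
$0$ to $\infty$, and that $\sigma^2/t$ is nonincreasing, from $1$ to
$1/\Gamma$. Here $\Gamma\equiv|a|^2$ is the total friction. We quantify the
growth of $\sigma$ by constants $A\ge1$ and $\eta>0$ such that
\begin{equation}
\sigma(s)\le A\,(s/t)^\eta\,\sigma(t)\qquad\text{for }0<s\le t\,.
\label{eq.growth}
\end{equation}
Every network satisfies this with $\eta=1/2$ and $A=\sqrt\Gamma$, but often $A$
can be taken independent of $n$. Below, $c$ and $C$ denote positive constants
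that depend only on $\kappa$, $b$, $A$ and $\eta$. The notation $f\asymp g$
means $cg\le f\le Cg$.

For example, take $U=\frac12\sum_{i=1}^nk_i(X_i-a_ix)^2$ and $J=0$. Eliminating
the hidden variables gives a generalized Langevin equation with the memory
kernel $\sum_ik_ia_i^2e^{-k_it}$, as in Ref.~\cite{Zwanzig}. Since
$\sigma^{-2}$ is the minimum of $v\cdot Kv+|v|^2/t$ over vectors with $v_0=1$,
\begin{equation}
\sigma^{-2}(t)=\frac1t+\sum_{i=1}^n\frac{k_ia_i^2}{1+k_it}\,.
\end{equation}
Choose $k_i=2^{-i}$ and $k_ia_i^2=2^{-2Hi}$, with $0<H<1/2$. Summing separately
over $2^i<t$ and $2^i\ge t$, we find that $\sigma$ is of order $t^H$ for
$1\le t\le2^n$ and grows as $t^{1/2}$ outside this window. Thus
Eq.~(\ref{eq.growth}) holds with $\eta=H$ and with $A$ depending only on $H$.

To define the durations, write $X=xa+Y$, so that $Y_0=0$. The stationary measure
of Eq.~(\ref{eq.model}) is
\begin{equation}
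d\pi=\rho(x)\,dx\,d\mu(Y)\,,\qquad\rho\equiv e^{-2V},
\end{equation}
where $\mu$ is the probability measure with density proportional to
$e^{-2U(Y)}$. Let $Z$ be the total mass of $\pi$. Let $N(t)/Z$ be the mean
number per unit time of wake periods longer than $t$. By the ergodic theorem, a
long record in which only periods longer than a resolution $t_0$ are counted has
the cumulative distribution $P(t)=N(t)/N(t_0)$.

{\bf Result 1} gives the wake durations. {\it Under Assumptions 1--3 and
Eq.~(\ref{eq.growth}),
\begin{equation}
N(t)\asymp\frac{\sigma(t)\,e^{-2V(\sigma(t))}}{t}
\qquad\text{whenever }\sigma(t)\le cL\,.
\label{eq.main}
\end{equation}
The upper bound holds for all $t>0$. In particular, let $V=b\ln(1+x/\lambda)$.
In any window $t_0\le t\le t_1$ in which $\lambda\le\sigma(t)\le cL$ and
$\sigma(t)/\sigma(t_0)\asymp(t/t_0)^H$,
\begin{equation}
P(t)\asymp(t/t_0)^{-\alpha}\,,\qquad\alpha=1-H+2bH\,.
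\label{eq.alpha}
\end{equation}}%
Equation~(\ref{eq.alpha}) follows from Eq.~(\ref{eq.main}) by substitution. It
reduces to Eq.~(\ref{eq.old}) at $H=1/2$, and to the exponent of
Refs.~\cite{Krug,Molchan} at $b=0$.

We now prove Eq.~(\ref{eq.main}). Until we turn to sleep, all integrals over
$\pi$ are restricted to the wake region. Let $u_t(X)$ be the probability of
staying awake for a time $t$, starting from $X$. It decreases with $t$. A wake
period of duration $W$ contains a set of instants of length $\max(W-t,0)$ that
are followed by at least a time $t$ of wake. Hence
\begin{equation}
Q(t)\equiv\int u_t\,d\pi=\int_t^\infty N(s)\,ds\,.
\label{eq.Q}
\end{equation}
The generator of Eq.~(\ref{eq.model}) is
$\frac12e^{2(U+V)}\nabla\cdot e^{-2(U+V)}(1-J)\nabla$. We use the following
standard properties of the associated sectorial Dirichlet form~\cite{MR}. Time
reversal in the stationary state replaces $J$ by $-J$. For $t>0$, the function
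$u_t$ vanishes at $x=0$ and has a square-integrable gradient. For every bounded
function $f$ with these two properties,
\begin{equation}
\frac{d}{dt}\int fu_t\,d\pi=-\frac12\int\nabla f\cdot(1-J)\nabla u_t\,d\pi\,.
\label{eq.weak}
\end{equation}
Let $u_t^*$ be the counterpart of $u_t$ for $-J$, and let
$\EE(u)\equiv\frac12\int|\nabla u|^2d\pi$. Then
\begin{equation}
\frac{d}{dt}\int u_t^2\,d\pi=-2\EE(u_t)\,,\qquad
Q(t+s)=\int u_t^*u_s\,d\pi\,.
\label{eq.energy}
\end{equation}

Put $m(r)\equiv r\rho(r)$ and $m_t\equiv m(\sigma(t))$, so that the claim is
$N(t)\asymp m_t/t$. For $y\ge1$, Assumption 3 gives
$y^{-2b}\rho(r)\le\rho(yr)\le\rho(r)$. Also
$\sigma(t)\le\sigma(yt)\le\sqrt y\,\sigma(t)$. Therefore
\begin{equation}
y^{-2b}m(r)\le m(yr)\le y\,m(r)\,,\qquad
y^{-b}m_t\le m_{yt}\le\sqrt y\,m_t\,.
\label{eq.doubling}
\end{equation}
The proof makes repeated use of the vector $g_t\equiv(K+1/t)^{-1}\hat x$. With
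the notation $\|h\|_K^2\equiv h\cdot Kh$, it satisfies
\begin{equation}
\hat x=Kg_t+g_t/t\,,\qquad
\|g_t\|_K^2+|g_t|^2/t=\hat x\cdot g_t=\sigma^2(t)\,.
\label{eq.g}
\end{equation}
We need three estimates.

{\bf Estimate 1} bounds the static fluctuations. {\it For any vector $h$, let
$\ell_h$ be $Kh\cdot Y$ minus its mean under $\mu$. Then}
\begin{equation}
\int e^{h\cdot\nabla U}d\mu\le e^{\kappa\|h\|_K^2/4}\,,\qquad
\int e^{\ell_h}\,d\mu\le e^{\kappa\|h\|_K^2/4}\,.
\label{eq.static}
\end{equation}
Adding a multiple of $a$ to $h$ changes nothing, so we may take $h_0=0$. By a
change of variables, $\exp\{-2[U(Y-h/2)-U(Y)]\}$ has mean $1$. By
Eq.~(\ref{eq.hess}), its exponent is at least
$h\cdot\nabla U-\kappa\|h\|_K^2/4$. This proves the first bound. For the second
we use the Brascamp-Lieb inequality~\cite{BL}: if minus the logarithm of a
density has Hessian at least $\mathsf M>0$, then $z\cdot Y$ has variance at most
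$z\cdot\mathsf M^{-1}z$. Apply it on the hyperplane $Y_0=0$ to the measures
proportional to $e^{\theta\ell_h}d\mu$, with $\mathsf M=2K/\kappa$. The second
derivative of $\ln\int e^{\theta\ell_h}d\mu$ in $\theta$ is then at most
$\kappa\|h\|_K^2/2$, and two integrations give the bound.

By Chernoff's inequality, each of $|h\cdot\nabla U|$ and $|\ell_h|$ exceeds a
level $z$ with probability at most $2\exp(-z^2/\kappa\|h\|_K^2)$.

{\bf Estimate 2} shows that wake periods rarely last long close to the
threshold. {\it Let $|u|\le1$, with $u=0$ at $x=0$ and $\EE(u)<\infty$. For
$0<r\le\sigma(t)$ and $C_0\equiv e^{2+\kappa}$,}
\begin{equation}
\int_{x<r}u^2d\pi\le C_0\,\frac{r^2\,t}{\sigma^2(t)}\,\EE(u)
+2\int_0^{\min(r,L)}\rho(\xi)\,e^{-\sigma^2(t)/\kappa\xi^2}\,d\xi\,.
\label{eq.hardy}
\end{equation}
This is an inequality of weak Poincar\'e type~\cite{RW}, and such inequalities
are known to control hitting times~\cite{CGZ}. To make it uniform in the
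network, we move $x$ to the threshold together with those hidden variables that
can follow it within a time $t$. The direction of this move is
$v\equiv g_t/\sigma^2(t)$. By Eq.~(\ref{eq.g}),
\[
v_0=1\,,\qquad|v|^2\le t/\sigma^2(t)\,,\qquad\|v\|_K\le1/\sigma(t)\,.
\]
Fix a level $0<\xi<\min(r,L)$, and let $X=\xi a+Y$. Call $Y$ good if
$\xi\,|v\cdot\nabla U(Y)|\le1$. By Estimate 1, the other $Y$ have probability at
most $2e^{-\sigma^2(t)/\kappa\xi^2}$. They account for the last term of
Eq.~(\ref{eq.hardy}).

For good $Y$ and $0\le\zeta\le\xi$, Eq.~(\ref{eq.hess}) gives
$U(X-\zeta v)\le U(X)+1+\kappa/2$. Since also $\rho(\xi)\le\rho(\xi-\zeta)$, the
density of $\pi$ at $X$ is at most $C_0$ times its density at $X-\zeta v$. The
point $X-\xi v$ lies on the threshold, so
\[
u(X)^2\le\xi\,|v|^2\int_0^\xi|\nabla u(X-\zeta v)|^2\,d\zeta\,.
\]
The map $(\zeta,Y)\mapsto X-\zeta v$ preserves volume and covers the slab
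$0<x<\xi$ once. Hence
$\rho(\xi)\int_{\rm good}u^2d\mu\le2C_0\,\xi\,|v|^2\EE(u)$. Integration over
$\xi$ proves Eq.~(\ref{eq.hardy}).

For later use, put $M=\sigma(t)/r$. Since $\rho(\xi)\le(r/\xi)^{2b}\rho(r)$, the
last term of Eq.~(\ref{eq.hardy}) is at most $\epsilon(M)\,m(r)$, where
\[
\epsilon(M)\equiv2\sup_{y\ge1}y^{2b}e^{-M^2y^2/\kappa}
\]
decreases to zero as $M\to\infty$.

{\bf Estimate 3} shows that wake periods rarely end soon far from the threshold.
{\it For all $r,t>0$,}
\begin{equation}
\int_{r\le x\le2r}(1-u_t)\,d\pi\le C\,m(r)\,e^{-c\,r^2/\sigma^2(t)}\,.
\label{eq.far}
\end{equation}
We may assume $r<L$. Consider the auxiliary process that obeys
Eq.~(\ref{eq.model}) but is reflected at the ends of $I=[r/2,\min(3r,L)]$. Its
stationary law is $\pi$ restricted to $x\in I$ and normalized, and
$\pi(x\in I)\le C\,m(r)$. When started in $r\le x\le2r$, it agrees with the
original process until $x$ has moved by $r/2$, which must happen before sleep is
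reached. It therefore suffices to show that, for the stationary auxiliary
process,
\begin{equation}
{\rm Prob}\Big\{\max_{s\le t}|x(s)-x(0)|\ge y\,\sigma(t)\Big\}\le Ce^{-cy^2}\,.
\label{eq.max}
\end{equation}

We use the forward-backward decomposition of Lyons and Zheng~\cite{LZ}. Let $G$
be the integral of $\nabla(U+V)$ along the path over $[0,s]$, minus the total
push of the walls. The push is along $\hat x$, and $J\hat x=0$, so
\[
X(s)-X(0)=B(s)-(1+J)G\,.
\]
The reversed path has the same $G$, and it obeys the equation with $-J$ and
another standard Brownian motion $B^*$. Thus $X(0)-X(s)=B^*(s)-(1-J)G$. Adding
the two equations gives $G=[B(s)+B^*(s)]/2$. With $h=g_s$, Eq.~(\ref{eq.g}) and
$Ka=0$ then yield
\begin{equation}
x(s)-x(0)=\ell_h(Y(s))-\ell_h(Y(0))
+\frac{h}{2s}\cdot\big[(1-J)B(s)-(1+J)B^*(s)\big]\,.
\end{equation}
The first two terms are bounded by Estimate 1, since $\|h\|_K\le\sigma(s)$. Each
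of the last two is a centered Gaussian variable with variance at most
$(1+\kappa^2)|h|^2/s\le(1+\kappa^2)\sigma^2(s)$. Hence an increment of $x$ over
a time $s$ exceeds $y\sigma(s)$ in modulus with probability at most
$8e^{-cy^2}$.

Now divide $[0,t]$ into $2^k$ equal parts, for each $k\ge0$. Require every
increment at level $k$ to be at most $(k+1)\,y\,\sigma(2^{-k}t)$ in modulus. For
$y$ above a constant, this fails with probability at most
$\sum_k8\cdot2^ke^{-c(k+1)^2y^2}\le Ce^{-cy^2}$. When it holds,
Eq.~(\ref{eq.growth}) bounds the maximal displacement by
$yA\sigma(t)\sum_k(k+1)2^{-k\eta}\le Cy\sigma(t)$. This proves
Eq.~(\ref{eq.max}), after adjusting the constants, and hence Eq.~(\ref{eq.far}).

We next combine the estimates to bound the dissipation
$D(t)\equiv\int_t^{2t}\EE(u_s)\,ds$. Let $r=\sigma(t)/M$, with $M\ge1$. Apply
Eq.~(\ref{eq.hardy}) to $u_s$ and average over $t/2\le s\le t$. Since
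$u_t\le u_s$,
\begin{equation}
\int_{x<r}u_t^2\,d\pi\le2C_0M^{-2}D(t/2)+\epsilon(M)\,m(r)\,.
\label{eq.near}
\end{equation}
Summing Eq.~(\ref{eq.far}) over the shells $2^jr\le x\le2^{j+1}r$ and using
Eq.~(\ref{eq.doubling}) gives
\begin{equation}
\int_{x>r}(1-u_{2t})\,d\pi\le C\,m(r)\sum_{j\ge0}2^je^{-c\,4^j/2M^2}
\le C_M\,m_t\,,
\label{eq.shells}
\end{equation}
where $C_M$ may also depend on $M$. By Eq.~(\ref{eq.energy}),
\[
D(t)=\tfrac12\int(u_t^2-u_{2t}^2)\,d\pi\le\int u_t\,(u_t-u_{2t})\,d\pi\,.
\]
The last integrand is at most $u_t^2$, and also at most $1-u_{2t}$. We use the
first bound for $x<r$ and the second for $x>r$. The ratio
$R(t)\equiv D(t)/m_t$ then satisfies
\[
R(t)\le2^{1+b}C_0M^{-2}R(t/2)+C_M\,.
\]
Fix $M$ so that the coefficient of $R(t/2)$ is at most $1/2$. Iteration gives
$R(t)\le2^{-k}R(2^{-k}t)+2C_M$. Because $D\le Q(0)<\infty$,
Eq.~(\ref{eq.doubling}) gives $R(2^{-k}t)\le2^{k/2}Q(0)/m_t$. Letting
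$k\to\infty$, we obtain $D(t)\le Cm_t$ for all $t$.

We insert this bound in Eq.~(\ref{eq.near}), now with any $M\ge1$. Since
$m_t\le M\,m(r)$,
\begin{equation}
\int_{x<r}u_t^2\,d\pi\le\big[C/M+\epsilon(M)\big]\,m(r)\,,\qquad
M=\sigma(t)/r\ge1\,.
\label{eq.key}
\end{equation}
The same inequality holds for $u_t^*$.

For the upper bound in Eq.~(\ref{eq.main}), note that $N$ is nonincreasing.
Equations~(\ref{eq.Q}) and (\ref{eq.energy}) give
\[
t\,N(3t)\le Q(2t)-Q(3t)=\int u_t^*\,(u_t-u_{2t})\,d\pi\,.
\]
The region $x<\sigma(t)$ contributes at most $Cm_t$, by the Cauchy-Schwarz
inequality and Eq.~(\ref{eq.key}). The region $x>\sigma(t)$ contributes at most
$Cm_t$, by Eq.~(\ref{eq.shells}). With Eq.~(\ref{eq.doubling}), this proves
$N(t)\le Cm_t/t$.

For the lower bound, let $r=y\sigma(t)$ and suppose $2r\le L$. The shell
$S=\{r\le x\le2r\}$ has mass $\pi(S)\ge m(2r)/2\ge c\,m(r)$. By
Eq.~(\ref{eq.far}), we can fix a constant $y\ge1$ such that
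\[
\int_Su_t\,d\pi\ge\tfrac34\pi(S)\,.
\]
Next fix a constant $M\ge1$ for which the bracket in Eq.~(\ref{eq.key}) is at
most $1/8$, and define $t'>t$ by $\sigma(t')=2Mr$. Equation~(\ref{eq.key}), at
time $t'$ and radius $2r$, gives $\int_Su_{t'}^2\,d\pi\le\pi(S)/4$. By the
Cauchy-Schwarz inequality, $\int_Su_{t'}\,d\pi\le\pi(S)/2$. Therefore
\[
t'N(t)\ge Q(t)-Q(t')\ge\int_S(u_t-u_{t'})\,d\pi\ge\tfrac14\pi(S)\ge c\,m_t\,.
\]
Equation~(\ref{eq.growth}) gives $t'\le(2AMy)^{1/\eta}\,t$. Thus
$N(t)\ge c\,m_t/t$ whenever $\sigma(t)\le L/2y$. This completes the proof of
Result 1.

We now turn to the sleep state. After the substitution $X\to-X$, it is a wake
state with $V=0$ and $L=\Delta$. Result 1 therefore applies to the corresponding
rate $N_s$ of sleep periods:
\begin{equation}
N_s(t)\asymp\sigma(t)/t\qquad\text{whenever }\sigma(t)\le c\Delta\,.
\label{eq.short}
\end{equation}
To describe longer periods, let $q(t)\equiv\Delta^{-1}\int_t^\infty N_s(s)\,ds$.
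This is the probability that a randomly chosen instant of sleep is followed by
at least a time $t$ of sleep.

{\bf Result 2} is the companion bound for long sleep periods. {\it For
$\sigma(t)\ge\Delta$,}
\begin{equation}
\frac{\sigma^2(t)}{C_0\Delta^2}-\ln3\;\le\;-\ln q(t)\;\le\;
C\,\frac{\sigma^2(t)}{\Delta^2}\Big[1+\ln\frac{t}{\sigma^2(t)}\Big]^2 .
\label{eq.sleep}
\end{equation}
In the proof, $u_s$ is the probability of staying asleep, $\av{\cdots}$ is the
normalized average under $\pi$ over the sleep region, and $\sigma=\sigma(t)$.
Equations~(\ref{eq.hardy}) and (\ref{eq.energy}), with $r=\Delta$, give
\[
\av{u_s^2}\le-\frac{C_0\Delta^2t}{2\sigma^2}\,\frac{d}{ds}\av{u_s^2}
+2e^{-\sigma^2/\kappa\Delta^2}\,.
\]
Integrating up to $s=t/2$ and using $C_0>\kappa$, we find
$\av{u_{t/2}^2}\le3e^{-\sigma^2/C_0\Delta^2}$. The same holds for $u^*_{t/2}$.
Since $q(t)=\av{u^*_{t/2}u_{t/2}}$, the left inequality follows.

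For the right inequality we use a variational bound of Donsker-Varadhan
type~\cite{DV}. Let $\phi$ be bounded, with a square-integrable gradient,
$\av{\phi^2}=1$, and $\phi=0$ at $x=0$. For $\theta>0$, take
$f=\phi^2/(u_s+\theta)$ in Eq.~(\ref{eq.weak}) and put
$z=\nabla\ln(u_s+\theta)$. Completing the square,
\[
\frac{d}{ds}\av{\phi^2\ln(u_s+\theta)}
=\av{\tfrac12\phi^2|z|^2-\phi\,z\cdot(1+J)\nabla\phi}
\ge-\tfrac12(1+\kappa^2)\av{|\nabla\phi|^2}\,.
\]
Jensen's inequality for the weight $\phi^2$ gives
$\ln[q(t)+\theta]\ge\av{\phi^2\ln(u_t+\theta)}-\av{\phi^2\ln\phi^2}$ and
$\av{\phi^2\ln\phi^2}\le\ln\av{\phi^4}$. Letting $\theta\to0$ and removing the
normalization, we obtain
\begin{equation}
-\ln q(t)\le\ln\frac{\av{\phi^4}}{\av{\phi^2}^2}
+(1+\kappa^2)\,t\,\frac{\av{|\nabla\phi|^2}}{2\av{\phi^2}}\,.
\label{eq.var}
\end{equation}
By truncation this extends to unbounded $\phi$ with $\av{\phi^4}<\infty$.

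We choose a trial function in which the slow variables press $x$ against the
wall. A similar slow shift governs the persistence of strongly correlated
Gaussian processes~\cite{DM}. Let $h=g_t$, $\chi(x)=\min(1,2|x|/\Delta)$ and
$y\ge2$, and set
\[
\phi=\chi(x)\exp\Big(-\frac{y}{\Delta}\,\frac{h\cdot X}{t}\Big)
\;\propto\;\chi(x)\,e^{y|x|/\Delta}\;e^{y\ell_h/\Delta}\,.
\]
The factors depending on $x$ and on $Y$ are independent. For the former,
\[
\av{\chi^2e^{2y|x|/\Delta}}\ge\tfrac14e^{3y/2}\,,\qquad
\av{\chi^4e^{4y|x|/\Delta}}\le e^{4y}\,,\qquad
\av{\chi'^2e^{2y|x|/\Delta}}\le2e^{y}/\Delta^2\,.
\]
For the latter, $\av{e^{2y\ell_h/\Delta}}\ge1$, and Estimate 1 gives
$\av{e^{4y\ell_h/\Delta}}\le e^{4\kappa y^2\sigma^2/\Delta^2}$. Since
$|h/t|^2\le\sigma^2/t$, Eq.~(\ref{eq.var}) becomes
\[
-\ln q(t)\le\ln16+y+\frac{4\kappa y^2\sigma^2}{\Delta^2}
+(1+\kappa^2)\,\frac{8te^{-y/2}+y^2\sigma^2}{\Delta^2}\,.
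\]
The choice $y=2+2\ln(t/\sigma^2)$ completes the proof of Result 2.

In any fixed network $\sigma^2/t\to1/\Gamma$. Hence $q$, and by monotonicity
also $N_s$, decays at large times at an exponential rate $1/\tau$ confined to
the range
\begin{equation}
\frac{c\,\Gamma\Delta^2}{(1+\ln\Gamma)^2}\le\tau\le C\,\Gamma\Delta^2\,.
\end{equation}
The scaling $\tau\sim\Delta^2$ thus holds in every such network. The proof of
the left inequality in Eq.~(\ref{eq.sleep}) also applies to a bounded wake
region, where it gives $Q(t)\le3Q(0)\,e^{-\sigma^2(t)/C_0L^2}$. Together with
Result 1, this establishes the cut-off anticipated in Ref.~\cite{Lo02} and
locates its onset at $\sigma(t)$ of order $L$, up to a logarithmic factor.

Our results change what can be inferred from the measured exponent. Solving
Eq.~(\ref{eq.alpha}) for the bias gives
\begin{equation}
b=\frac12+\frac{\alpha-1}{2H}\,.
\end{equation}
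Since $H\le1/2$ in these networks, $\alpha=1.3$ implies $b\ge0.8$, with equality
only for normal diffusion. For $H=1/4$, the same exponent requires $b=1.1$. A
change of $\alpha$ under a drug or in a disorder may therefore reflect a change
of memory at a fixed restoring force.

The sleep periods resolve this ambiguity. By Eq.~(\ref{eq.short}), periods with
$\sigma(t)\le c\Delta$ follow a power law with exponent $\alpha_s=1-H$. If this
range overlaps the window of Eq.~(\ref{eq.alpha}), then
\begin{equation}
H=1-\alpha_s\,,\qquad b=\frac{\alpha-\alpha_s}{2(1-\alpha_s)}\,.
\end{equation}
Both parameters are then fixed by the durations alone, provided that the record
resolves such short periods. More generally,
$N(t)/N_s(t)\asymp e^{-2V(\sigma(t))}$ in this range. Equation~(\ref{eq.main})
also has a converse. When $\sigma$ is of order $t^H$, the wake durations follow
a power law within constant factors if and only if $V(x)$ differs from a
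multiple of $\ln x$ by a bounded function over the corresponding range of $x$.
The force itself need not be close to $-b/x$ pointwise.

The explanation proposed in Ref.~\cite{Lo02}, that the two states differ because
only one of them is confined, thus extends from one random walker to networks of
any size. The exponent, however, depends on the memory as well as on the force.
Some questions remain. Our bounds fix the exponent but not the prefactor, which
is known for a single Markov variable~\cite{Alexander,DKW}. They do not cover
nonconvex couplings, persistent motion with $H>1/2$, or the scoring of sleep in
discrete epochs. We have not analyzed recordings, and the value of $H$ in human
sleep has yet to be measured in the way proposed here.

\end{document}
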